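\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{xor}{The 3XOR Principle}

\newcommand{\F}{\mathbb{F}}
\newcommand{\NP}{\textbf{NP}}
\newcommand{\RL}{\mbox{\rm R(lin)}}
\newcommand{\RQ}{\mbox{\rm R(quad)}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}

\title{Random 3-SAT Refutation Algorithms and the\\ Weak Automatizability of Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tzameret \cite{Tza14} proved that random 3CNFs with $n$ variables and $\Omega(n^{1.4})$ clauses can be refuted in deterministic polynomial time if \RL, resolution over linear equations, is weakly automatizable. We replace \RL\ by two much weaker systems.

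If \emph{resolution} is weakly automatizable, or equivalently if Res(2) has feasible interpolation, then these formulas can be refuted deterministically in time $2^{O(n^{0.1}\sqrt{\log n})}$. The known algorithms take time $2^{n^{0.2+o(1)}}$. The same square-root saving in the exponent holds with $n^{\gamma}$ clauses for every $1.4<\gamma<1.5$, even if only the signs of the literals are random. If \emph{tree-like cutting planes with small coefficients} is weakly automatizable, then the running time is polynomial.
\end{abstract}

\section{Introduction}

A \emph{random 3CNF} with $n$ variables and $m$ clauses is obtained by drawing each clause uniformly and independently. Once $m/n$ exceeds a suitable constant, such a formula is unsatisfiable with high probability. A \emph{refutation algorithm} has to certify this. It must answer ``\texttt{unsatisfiable}'' on almost all formulas, and it may never give this answer on a satisfiable one.

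Feige and Ofek \cite{FO07} gave a polynomial-time refutation algorithm for $m=\Omega(n^{1.5})$. For sparser formulas the running time is governed by the parameter
\[
\ell:=n^3/m^2 .
\]
Spectral algorithms run in time $n^{O(\ell)}$, up to logarithmic factors in the exponent \cite{RRS17,GKM22}, and for 3XOR these factors were recently removed \cite{SH26}. The sum-of-squares hierarchy needs degree $\ell$, again up to logarithmic factors \cite{KMOW17}. We know of no algorithm that runs in time $2^{\ell^{1-\varepsilon}}$ for a fixed $\varepsilon>0$. Nondeterminism does help: Feige, Kim and Ofek \cite{FKO06} found polynomial-size witnesses of unsatisfiability for $m=\Omega(n^{1.4})$. At this density $\ell$ is about $n^{0.2}$, and their search for a witness takes time $2^{O(n^{0.2}\log n)}$.

Tzameret \cite{Tza14} connected this gap with proof complexity. He isolated the hard part of the witness, called \emph{the 3XOR principle}, and proved it in \RQ, a system that operates with disjunctions of quadratic equations. He concluded that $\Omega(n^{1.4})$ clauses suffice for a polynomial-time refutation algorithm if \RQ\ has feasible interpolation, or if the linear version \RL\ is weakly automatizable. Both systems extend Res(2) and cutting planes with small coefficients, and his proof combines case analysis with exact counting. This leaves open whether the same hypotheses, made for the standard weak systems themselves, have any consequence for refutation algorithms.

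\subsection{Results}

We show that they do. Besides random formulas we treat \emph{semirandom} ones, in which the $m$ triples of variables are arbitrary and only the signs are random. Below, $C$ is a sufficiently large absolute constant. Our main result concerns resolution.

\begin{theorem}\label{thm:res}
Assume that resolution is weakly automatizable or, equivalently, that {\rm Res(2)} has feasible interpolation. Then there are deterministic refutation algorithms
\begin{enumerate}
\item[\rm(i)] for random 3CNFs with at least $Cn^{1.4}$ clauses, running in time $2^{O(n^{0.1}\sqrt{\log n})}$;
\item[\rm(ii)] for semirandom 3CNFs with $m$ clauses, where $Cn^{1.4}(\log n)^{0.4}\le m\le n^{1.5}$, running in time $n^{O(\sqrt{\ell}+\log^2 n)}$.
\end{enumerate}
More generally, if the canonical pair of resolution is separable in time $T$, then the running times are $T(2^{O(n^{0.1}\sqrt{\log n})})$ and $T(n^{O(\sqrt{\ell}+\log^2 n)})$, respectively.
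\end{theorem}

The argument is as follows. The witness of \cite{FKO06} contains many small sets of clauses, each of size at most $k$ and each contradictory when read as a system of parity equations. We attach to the input a CNF that does not depend on these sets. It has a name for the parity of every $h$ input variables, which costs $n^{O(h)}$. Whatever the contradictory set is, resolution can add up its equations while remembering only $O(k/h)$ of the named parities, which costs $2^{O(k/h)}$. Balancing the two costs gives the square root. The remaining part of the 3XOR principle is a counting argument. We give it a constant factor of slack, after which it is an instance of the \emph{weak} pigeonhole principle and costs only a quasipolynomial factor.

The last part of Theorem \ref{thm:res} immediately gives a conditional lower bound.

\begin{corollary}
If every deterministic refutation algorithm for random 3CNFs with $\lceil Cn^{1.4}\rceil$ clauses needs time $2^{n^{0.2-o(1)}}$, then for no $\varepsilon>0$ is the canonical pair of resolution separable in time $N^{(\log N)^{1-\varepsilon}}$.
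\end{corollary}

Next we obtain polynomial time. Let $\CP^*$ denote cutting planes with coefficients written in unary, and let $\CP^{*2}$ denote its quadratic extension (see Section \ref{sec:cp}).

\begin{theorem}\label{thm:cp}
Assume any one of the following:
\begin{enumerate}
\item[\rm(a)] tree-like $\CP^*$ is weakly automatizable on CNF formulas;
\item[\rm(b)] some polynomial-time algorithm distinguishes the systems of linear inequalities over the unit cube that have a $0,1$ solution from those whose Chv\'atal closure is empty;
\item[\rm(c)] tree-like $\CP^{*2}$ has feasible interpolation.
\end{enumerate}
Then there are deterministic polynomial-time refutation algorithms for random 3CNFs with at least $Cn^{1.4}$ clauses, and for semirandom 3CNFs with at least $Cn^{1.4}(\log n)^{0.4}$ clauses.
\end{theorem}

\subsection{Consequences and relations to previous work}

The system \RL\ polynomially simulates resolution and $\CP^*$, and \RQ\ extends quadratic cutting planes with small coefficients \cite{RT08,Tza14}. So Theorem \ref{thm:cp} reaches the conclusion of \cite{Tza14} from hypotheses about small fragments of the systems used there, and extends it to semirandom formulas. Theorem \ref{thm:res} has a weaker conclusion, but its hypothesis is about a system that cannot count at all.

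Automating resolution and automating cutting planes are \NP-hard \cite{AM20,GKMP20}. These results do not apply to weak automatizability, where the algorithm may output a proof in a stronger system. Beckmann, Pudl\'ak and Thapen \cite{BPT14} showed that weak automatizability of resolution puts parity games in polynomial time; these games have since been solved in quasipolynomial time. For cutting planes, the closest work we know is by Del Pia \cite{DP26}. He proved that $0,1$ feasibility for polytopes of Chv\'atal rank one is as hard as certain lattice problems, so hypothesis (b) is already known to have consequences for lattices.

\paragraph{Sources of the techniques.}
The witness is that of \cite{FKO06}, and the idea of reducing only its combinatorial part to a disjoint \NP-pair is from \cite{Tza14}. Semirandom versions of the witness, obtained from a hypergraph Moore bound, appear in \cite{GKM22}. Naming small conjunctions by new variables is standard in the study of canonical pairs \cite{Pud03,AB04}. Splitting a parity into blocks is the idea behind the usual depth-three circuits for parity. Our counting step adapts the proof of the weak pigeonhole principle by Maciel, Pitassi and Woods \cite{MPW02}, which builds on \cite{PWW88} and was applied to clique--coloring formulas in \cite{ABE02}. The cut in Section \ref{sec:cp} is the classical odd-set cut.

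\paragraph{What we do not prove.}
The most desirable statement would give \emph{polynomial} time at $n^{1.4}$ clauses from the weak automatizability of resolution. We have neither proved nor disproved it. Step 1 of Section \ref{sec:proof} in effect evaluates an inner product modulo 2 by a protocol in the second level of the communication polynomial hierarchy. By a recent result \cite{IP26}, no protocol in that hierarchy does so at polylogarithmic cost. This is an obstacle to our method, and not a lower bound on refutations. We also do not lower the exponent $1.4$. A reduction like ours that did so would yield new nondeterministic witnesses, since the short refutation is itself a witness.

\section{Preliminaries}

Logarithms are to base 2. A 3CNF $K$ is a list of $m$ clauses, each with three literals on distinct variables among $z_1,\dots,z_n$. Put $\sigma_{jv}=1$ if $z_v$ occurs positively in the $j$th clause, $\sigma_{jv}=-1$ if it occurs negatively, and $\sigma_{jv}=0$ otherwise. Let $\nu_j$ be the number of negative literals in the $j$th clause. Under $z\in\{0,1\}^n$ this clause has $\nu_j+\sum_v\sigma_{jv}z_v$ true literals.

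\subsection{Disjoint NP-pairs and weak automatizability}

A refutation system is \emph{automatizable} if refutations can be found in time polynomial in the size of the formula and of its shortest refutation. It is \emph{weakly automatizable} if an automatizable system polynomially simulates it.

We say that the \emph{canonical pair} \cite{Raz94} of a system $\mathcal P$ is \emph{separable in time $T$} if there is a deterministic algorithm with the following behavior. It receives a number $N$ and a CNF $\varphi$ of size at most $N$, and runs in time $T(N)$. It accepts if $\varphi$ has a $\mathcal P$-refutation of size at most $N$, and it rejects if $\varphi$ is satisfiable. We take $T$ to be nondecreasing with $T(N)\ge N$, and ignore constant factors in running times. If $\mathcal P$ is weakly automatizable then $T$ can be a polynomial: run the proof search for the stronger system for polynomially many steps and check its output.

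If $\mathcal P$ has \emph{feasible interpolation}, then a polynomial-time algorithm, given a $\mathcal P$-refutation of $A\land B$ where $A$ and $B$ share no variables, names one of $A,B$ that is unsatisfiable. This special case is all that we use directly. The equivalence stated in Theorem \ref{thm:res} is due to Atserias and Bonet \cite{AB04}. There Res(2) is the extension of resolution to disjunctions of conjunctions of two literals.

\subsection{Refutation algorithms}

In a \emph{semirandom} 3CNF the list of $m$ triples of variables is arbitrary, and the $3m$ signs are uniform and independent. A random 3CNF is semirandom once we condition on its triples.

A \emph{refutation algorithm} answers ``\texttt{unsatisfiable}'' or ``\texttt{don't know}''. It gives the first answer only on unsatisfiable inputs, and gives it with probability $1-o(1)$. In the semirandom case this must hold for every list of triples. An algorithm may discard clauses, so it is enough to treat $m=\lceil Cn^{1.4}\rceil$ in the random case and $m\le n^{1.5}$ in the semirandom case. We assume throughout that $n$ is large.

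\section{The 3XOR principle}

Let $E(z)$ be the set of $j\in[m]$ such that an even number of literals of the $j$th clause are true under $z$. These are the clauses that $z$ fails to satisfy as a 3XOR. Let $a_j\in\F_2^n$ be the indicator vector of the variables of the $j$th clause, and let $b_j=1+\nu_j \bmod 2$. Then $j\in E(z)$ if and only if $\langle a_j,z\rangle\ne b_j$ in $\F_2$.

\begin{definition}[\cite{FKO06}]
An \emph{even tuple} is a nonempty set $S\subseteq[m]$ with $\sum_{j\in S}a_j=0$. It is \emph{inconsistent} if $\sum_{j\in S}\nu_j$ is odd. A \emph{$(t,k,d)$-family} is a list of $t$ inconsistent even tuples, each of size at most $k$, such that every $j\in[m]$ lies in at most $d$ of them.
\end{definition}

An even tuple has even size, because $3|S|$ is even. Hence an inconsistent one satisfies $\sum_{j\in S}b_j=1$, while $\sum_{j\in S}\langle a_j,z\rangle=0$ for every $z$. So it meets $E(z)$, and we obtain:

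\begin{xor}[\cite{FKO06,Tza14}]
If $K$ has a $(t,k,d)$-family, then $|E(z)|\ge t/d$ for every assignment $z$.
\end{xor}

\section{From separation algorithms to refutation algorithms}

\subsection{The witness for unsatisfiability}

In this subsection $s:=\lceil 20\sqrt{nm}\,\rceil$. The easy half of the witness bounds $|E(z)|$ from above. The next lemma is a version of the argument of \cite{Fei02,FKO06} that works for every list of triples.

\begin{lemma}\label{lem:test}
There is a deterministic polynomial-time test with two properties. If $K$ passes, then $|E(z)|\le s$ for every satisfying assignment $z$ of $K$. A semirandom $K$ passes with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Put $\xi_0=1$ and $\xi_v=2z_v-1$ for $v\in[n]$. The expression
\[
\sum_{v\in[n]}\sigma_{jv}\xi_0\xi_v-\sum_{1\le u<v\le n}\sigma_{ju}\sigma_{jv}\xi_u\xi_v
\]
equals $0$, $2$ or $0$ when the $j$th clause has one, two or three true literals, respectively. Write it as $\xi^{\top}W_j\xi$, where $W_j$ has six nonzero entries, each equal to $\pm1$. Let $W=\sum_jW_j$, and let $\|W\|$ be the maximum of $\xi^\top W\xi'$ over $\xi,\xi'\in\{\pm1\}^{n+1}$. If $z$ satisfies $K$, then $2|E(z)|=\xi^\top W\xi\le\|W\|$.

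By Grothendieck's inequality, the standard semidefinite relaxation of $\|W\|$ has value between $\|W\|$ and $2\|W\|$, and this value can be approximated to any fixed additive error in deterministic polynomial time (see \cite{AN06}). So we can compute $U$ with $\|W\|\le U\le 2\|W\|+1$. The test passes if $U\le 2s$. This gives the first property.

For fixed $\xi,\xi'$, the $m$ numbers $\xi^\top W_j\xi'$ are independent, have mean zero and lie in $[-6,6]$. By Hoeffding's inequality their sum exceeds $18\sqrt{nm}$ with probability at most $e^{-4.5n}$. A union bound over the $4^{n+1}$ pairs shows that $\|W\|\le18\sqrt{nm}$ with probability $1-o(1)$. In that case the test passes.
\end{proof}

For the other half we use two known results.

\begin{theorem}[\cite{FKO06}; see also {\cite[Section 4.1]{Tza14}}]\label{thm:fko}
There are constants $\beta,\gamma>0$ such that, with probability $1-o(1)$, a random 3CNF with $\lceil\beta n^{1.4}\rceil$ clauses has a $(t,k,d)$-family with $t\ge n^{1.4}/\gamma$ and $k,d\le\gamma n^{0.2}$.
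\end{theorem}

\begin{theorem}[Hypergraph Moore bound {\cite[Theorem 1.2]{BKNPW26}}]\label{thm:moore}
There is a constant $c$ such that, for every $1\le\rho\le n$, every collection of at least $cn\sqrt{n/\rho}$ distinct triples from $[n]$ has a nonempty subcollection of at most $c\rho\log n$ triples that covers each point an even number of times.
\end{theorem}

\begin{lemma}\label{lem:family}
If $C$ is large enough, each of the following holds with probability $1-o(1)$.
\begin{enumerate}
\item[\rm(i)] A random 3CNF with $m=\lceil Cn^{1.4}\rceil$ has a $(t,k,d)$-family with $k,d\le Cn^{0.2}$ and $t\ge4ds$.
\item[\rm(ii)] A semirandom 3CNF with $Cn^{1.4}(\log n)^{0.4}\le m\le n^{1.5}$ has a $(t,k,1)$-family with $k\le C\ell\log n$ and $t\ge4s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The formula contains $\lfloor C/2\beta\rfloor$ disjoint blocks of $\lceil\beta n^{1.4}\rceil$ clauses. Apply Theorem \ref{thm:fko} to each block and concatenate the families. This gives $k,d\le\gamma n^{0.2}$ and $t=\Omega(Cn^{1.4})$, while $4ds=O(\sqrt C\,n^{1.4})$. The hidden constants do not depend on $C$.

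(ii) Apply Theorem \ref{thm:moore} with $\rho=\max\{1,4c^2\ell\}$. It shows that every set of at least $m/2$ clauses contains an even tuple of size at most $k$, for some $k=\Theta(\ell\log n)$. (If a triple is repeated, there is an even tuple of size two.) Removing tuples greedily, without looking at the signs, we get at least $m/2k$ disjoint even tuples. Each is inconsistent with probability $1/2$, independently of the others. Since $m/k\to\infty$, with probability $1-o(1)$ the number $t$ of inconsistent ones is at least $m/5k$. Then
\[
t/s=\Omega\big(m^{2.5}/(n^{3.5}\log n)\big)=\Omega(C^{2.5}).\qedhere
\]
\end{proof}

\subsection{The disjoint \NP-pair with a gap}

Consider triples $\langle K,s,k\rangle$ with $n\le m\le n^2$ and integers $1\le s,k\le m$. Define
\begin{align*}
\A&:=\{\langle K,s,k\rangle \mid K\text{ has a $(t,k,d)$-family with $1\le d\le m$ and $t\ge4ds$}\},\\
\B&:=\{\langle K,s,k\rangle \mid \text{some assignment $z$ has }|E(z)|\le s\}.
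\end{align*}
By the 3XOR principle these sets are disjoint. The essential difference from the pair in \cite{Tza14} is the factor 4.

\begin{proposition}\label{prop:alg}
Suppose that a deterministic algorithm accepts $\A$ and rejects $\B$ in time $T_0(n,k)$. Then there are deterministic refutation algorithms for the distributions {\rm(i)} and {\rm(ii)} of Lemma \ref{lem:family}. They run in time $n^{O(1)}+T_0(n,k)$, where $k=\lceil Cn^{0.2}\rceil$ and $k=\lceil C\ell\log n\rceil$, respectively.
\end{proposition}

\begin{proof}
Let $s=\lceil20\sqrt{nm}\,\rceil$. Answer ``\texttt{unsatisfiable}'' exactly when $K$ passes the test of Lemma \ref{lem:test} and $\langle K,s,k\rangle$ is accepted. If $K$ is satisfiable and passes the test, then $\langle K,s,k\rangle\in\B$, so it is rejected. Thus the answer is never wrong. By Lemmas \ref{lem:test} and \ref{lem:family}, with probability $1-o(1)$ the test is passed and $\langle K,s,k\rangle\in\A$.
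\end{proof}

\section{Encoding the 3XOR principle for resolution}

\subsection{The resolution system}

A clause is a set of literals. From clauses $P\ni x$ and $Q\ni\neg x$ one may derive any clause containing $(P\setminus\{x\})\cup(Q\setminus\{\neg x\})$. From $P$ one may derive any clause containing $P$. It is well known that weakenings and tautological lines can be removed from a refutation without increasing its size. The \emph{length} of a derivation is its number of lines. We use three elementary facts.

\begin{enumerate}
\item[(R1)] If a set of clauses implies a clause $D$, and $v$ variables are involved in all, then $D$ has a derivation of length $O(2^v)$. (Branch on all the variables.)
\item[(R2)] If $\Gamma\cup\{A_1,\dots,A_q\}$ has a refutation of length $\lambda$, and $D_1,\dots,D_q\subseteq D$, then $D$ has a derivation of length at most $2\lambda$ from $\Gamma\cup\{A_1\lor D_1,\dots,A_q\lor D_q\}$. (Add $D$ to every line.)
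\item[(R3)] The clause $D$ follows in $O(q+1)$ steps from $D\lor x_1\lor\dots\lor x_q$ and the $q$ clauses $D\lor\neg x_i$.
\end{enumerate}

\subsection{The formula}

Given $\langle K,s,k\rangle$, set
\[
h:=\max\big\{3,\big\lceil\sqrt{k/\log n}\,\big\rceil\big\},\qquad g:=\lceil\log(2m^2)\rceil^2+1 .
\]
We define a CNF $\Phi=\Phi(K,s,k)$ that describes an assignment $z$ with $|E(z)|\le s$.

\paragraph{Variables and their meaning.}
For every $w\in\F_2^n$ of Hamming weight at most $h$ there is a variable $y_w$, which stands for $\langle w,z\rangle$.

An \emph{atom} is a pair $(j,\rho)\in[m]\times[s]$. It stands for the statement that $j$ is the $\rho$th smallest element of $E(z)$. For every set $\tau$ of at most $g$ atoms there is a variable $x_\tau$, which stands for their conjunction. We write $x_{j,\rho}$ for $x_{\{(j,\rho)\}}$. A set of atoms is \emph{conflicting} if it contains $(j,\rho)$ and $(j',\rho)$ for some $\rho$ and some $j\ne j'$.

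\paragraph{Group I of clauses (parities).}
\begin{enumerate}
\item[(A1)] The clauses expressing $y_w\oplus y_{w'}\oplus y_{w+w'}=0$, whenever $w$, $w'$ and $w+w'$ have weight at most $h$. The case $w=w'=0$ gives $y_0=0$.
\item[(A2)] For every $j\in[m]$, the clause $(y_{a_j}=b_j)\lor\bigvee_{\rho\in[s]}x_{j,\rho}$.
\end{enumerate}

\paragraph{Group II of clauses (counting).}
\begin{enumerate}
\item[(A3)] $\neg x_\tau\lor\neg x_{\tau'}\lor x_{\tau\cup\tau'}$, whenever $|\tau\cup\tau'|\le g$.
\item[(A4)] $\neg x_\tau\lor\neg x_{\tau'}$, whenever $\tau\cup\tau'$ is conflicting.
\end{enumerate}

If $|E(z)|\le s$, then the intended values satisfy all of these clauses. So $\Phi$ is satisfiable whenever $\langle K,s,k\rangle\in\B$. There are at most $(n+1)^h$ variables $y_w$, and the number of variables $x_\tau$ is
\[
\Lambda\le(ms+1)^g=2^{O(\log^3n)}.
\]
Hence $\Phi$ can be written down in time $2^{O(\sqrt{k\log n}+\log^3n)}$.

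\section{Short resolution refutations}\label{sec:proof}

\begin{theorem}\label{thm:upper}
If $\langle K,s,k\rangle\in\A$, then $\Phi(K,s,k)$ has a resolution refutation of size $2^{O(\sqrt{k\log n}+\log^3n)}$.
\end{theorem}

Fix a $(t,k,d)$-family $S_1,\dots,S_t$ with $d\le m$ and $t\ge4ds$. For $S\subseteq[m]$ let
\[
D_S:=\bigvee_{j\in S}\ \bigvee_{\rho\in[s]}x_{j,\rho}.
\]
This clause says that $S$ meets $E(z)$.

\paragraph{Step 1:} We first derive $D_S$ for each tuple of the family.

\begin{lemma}\label{lem:parity}
If $S$ is an inconsistent even tuple of size at most $k$, then $D_S$ has a derivation of length $k\cdot2^{O(k/h+1)}$ from {\rm(A1)} and {\rm(A2)}.
\end{lemma}

\begin{proof}
By (R2) it is enough to refute (A1) together with the unit clauses $y_{a_j}=b_j$ for $j\in S$.

At most $3k$ variables of $K$ occur in the clauses of $S$. Partition them into $r\le\lceil3k/h\rceil$ blocks of size at most $h$. For a vector $w$ supported on these variables, let $w^p$ agree with $w$ on the $p$th block and vanish elsewhere. Each $w^p$ has weight at most $h$. Write $S=\{j_1,\dots,j_q\}$, and put $w_i=a_{j_1}+\dots+a_{j_i}$ and $c_i=b_{j_1}+\dots+b_{j_i}$. For $i=0,\dots,q$ in turn we derive the equation
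\[
(Q_i)\qquad y_{w_i^1}\oplus\dots\oplus y_{w_i^r}=c_i .
\]
It is written as at most $2^r$ clauses, one excluding each falsifying assignment to its variables.

The equation $(Q_0)$ follows from $y_0=0$. Let $i\ge1$ and $a=a_{j_i}$. The axioms (A1) include
\[
y_{w_i^p}=y_{w_{i-1}^p}\oplus y_{a^p}\qquad(p\in[r]).
\]
Applied to the partial sums $a^1+\dots+a^p$, they also imply $y_{a^1}\oplus\dots\oplus y_{a^r}=y_a$. Together with $y_a=b_{j_i}$ and $(Q_{i-1})$, these equations imply $(Q_i)$. The only variables involved are those of $(Q_{i-1})$ and $(Q_i)$, and the eight variables $y_u$ with $u$ supported inside $a$. By (R1), all the clauses of $(Q_i)$ are derived in $O(2^r\cdot2^{2r+8})$ steps.

Finally, $w_q=0$ and $c_q=1$. So $(Q_q)$ contradicts $y_0=0$.
\end{proof}

\paragraph{Step 2:} We now refute the clauses $D_{S_i}$. They give an injection from the tuples into a set of size $ds$. We will compose this injection with itself, so we need a class of injections that is closed under composition.

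\begin{definition}
Let $X,Y$ be finite sets and $\omega\le g$. A \emph{scheme} $R\colon X\to Y$ of \emph{width} $\omega$ is a set of triples $(u,v,\tau)$, where $u\in X$, $v\in Y$ and $\tau$ is a set of at most $\omega$ atoms, with the following property:
\[
\text{if $(u,v,\tau),(u',v,\tau')\in R$ and $u\ne u'$, then $\tau\cup\tau'$ is conflicting.}
\]
The \emph{clauses of $R$} are $R[u]:=\bigvee_{(u,v,\tau)\in R}x_\tau$, for $u\in X$.
\end{definition}

A triple $(u,v,\tau)$ is read as ``if $\tau$ holds then $u$ is sent to $v$''. Injectivity is built into the definition, and the clauses assert totality. For $R\colon X\to Y$ and $R'\colon Y\to Z$ define
\[
R'\circ R:=\{(u,v',\tau\cup\tau')\mid (u,v,\tau)\in R\text{ and }(v,v',\tau')\in R'\text{ for some }v\}.
\]

\begin{lemma}\label{lem:compose}
Let $R,R'$ have widths $\omega,\omega'$ with $\omega+\omega'\le g$. Then $R'\circ R$ is a scheme of width $\omega+\omega'$. Each of its clauses can be derived in $O(\Lambda^2)$ steps from {\rm(A3)} and the clauses of $R$ and $R'$.
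\end{lemma}

\begin{proof}
Take two triples of $R'\circ R$ that start at different points and end at the same point. If they pass through the same point of $Y$, their parts from $R$ conflict. Otherwise their parts from $R'$ conflict. So $R'\circ R$ is a scheme.

Let $D=(R'\circ R)[u]$. For each $x_\tau$ in $R[u]$, choose $v$ with $(u,v,\tau)\in R$. For every $x_{\tau'}$ in $R'[v]$ the variable $x_{\tau\cup\tau'}$ belongs to $D$, so $D\lor\neg x_\tau\lor\neg x_{\tau'}$ is a weakening of an axiom (A3). Applying (R3) to $R'[v]$ gives $D\lor\neg x_\tau$. Applying (R3) to $R[u]$ then gives $D$.
\end{proof}

Let $M=2^\mu$ be the least power of two that is at least $\max\{2,ds\}$. Then $M\le2ds$. Hence $2M\le t$ and $\mu^2+1\le g$.

\begin{lemma}\label{lem:count}
The clauses $D_{S_1},\dots,D_{S_{2M}}$, together with {\rm(A3)} and {\rm(A4)}, have a refutation of length $2^{O(\log^3n)}$.
\end{lemma}

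\begin{proof}
For each $j\in[m]$, number the members of the list $S_1,\dots,S_t$ that contain $j$ by distinct elements of $[d]$. Let $\iota(i,j)$ be the number given to $S_i$. Identify $[s]\times[d]$ with a subset of $[M]$, and put
\[
R_0:=\big\{\big(i,(\rho,\iota(i,j)),\{(j,\rho)\}\big)\ \big|\ i\in[2M],\ j\in S_i,\ \rho\in[s]\big\}.
\]
If $i\ne i'$ and $\iota(i,j)=\iota(i',j')$, then $j\ne j'$. So $R_0\colon[2M]\to[M]$ is a scheme of width 1. Its clauses are $R_0[i]=D_{S_i}$.

Taking $q$ disjoint copies of $R_0$ gives a scheme $[2Mq]\to[Mq]$ of width 1 with the same clauses. Compose these schemes for $q=M/2,M/4,\dots,1$. The result is a scheme
\[
G\colon[M]\times[M]\to[M]
\]
of width $\mu$. By Lemma \ref{lem:compose} its clauses are derived in $O(\mu M^2\Lambda^2)$ steps.

\medskip\noindent\textbf{Claim.} \emph{Let $0\le i\le\mu$, and let $F\colon[M]\to Y$ be a scheme of width $g-i\mu$ with $|Y|=2^i$. Then the clauses of $F$ and $G$, together with {\rm(A3)} and {\rm(A4)}, have a refutation of length at most $\lambda_i$, where}
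\[
\lambda_0=O(\Lambda^2),\qquad \lambda_i=(2M+1)\lambda_{i-1}+O(M^2\Lambda^2).
\]

We prove the claim by induction on $i$. If $i=0$, then $Y$ is a single point. So $\neg x_\tau\lor\neg x_{\tau'}$ is an axiom (A4) for every $x_\tau$ in $F[1]$ and every $x_{\tau'}$ in $F[2]$. By (R3) we derive each $\neg x_\tau$ from $F[2]$, and then the empty clause from $F[1]$.

Let $i\ge1$. The scheme $H:=F\circ G\colon[M]\times[M]\to Y$ has width $g-(i-1)\mu$, and we derive its clauses in $O(M^2\Lambda^2)$ steps. Split $Y$ into halves $Y_0$ and $Y_1$. Define
\begin{align*}
F_a&:=\{(u,v,\tau)\mid ((a,u),v,\tau)\in H,\ v\in Y_0\}\qquad(a\in[M]),\\
F_*&:=\{(a,v,\tau)\mid ((a,u),v,\tau)\in H\text{ for some }u,\ v\in Y_1\}.
\end{align*}
Since $H$ is a scheme, so are $F_a\colon[M]\to Y_0$ and $F_*\colon[M]\to Y_1$. The induction hypothesis applies to all of them.

Fix $a$. For every $u$, the clause $H[(a,u)]$ is the disjunction of $F_a[u]$ and a subclause of $F_*[a]$. So (R2) turns the refutation for $F_a$ into a derivation of $F_*[a]$ of length at most $2\lambda_{i-1}$. After doing this for each $a\in[M]$ we have all the clauses of $F_*$, and we refute them in $\lambda_{i-1}$ further steps. This proves the claim.

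\medskip
Apply the claim with $i=\mu$ to the restriction of $R_0$ to $[M]$, whose width is $1\le g-\mu^2$. Since $M\le 2m^2$, we have $\lambda_\mu\le(2M+2)^\mu\cdot O(M^2\Lambda^2)=2^{O(\log^3n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Apply Lemma \ref{lem:parity} to $S_1,\dots,S_{2M}$, and then apply Lemma \ref{lem:count}. Since $k/h\le\sqrt{k\log n}$, the total length is $2^{O(\sqrt{k\log n}+\log^3n)}$. The number of variables obeys the same bound, and hence so does the size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Let $N=2^{O(\sqrt{k\log n}+\log^3n)}$ bound both the time needed to write down $\Phi$ and the size in Theorem \ref{thm:upper}. Run the separation algorithm for the canonical pair on $N$ and $\Phi(K,s,k)$. It accepts if $\langle K,s,k\rangle\in\A$, by Theorem \ref{thm:upper}. It rejects if $\langle K,s,k\rangle\in\B$, because $\Phi$ is then satisfiable. Now apply Proposition \ref{prop:alg}. For $k=O(n^{0.2})$ we get $N=2^{O(n^{0.1}\sqrt{\log n})}$, and for $k=O(\ell\log n)$ we get $N=n^{O(\sqrt\ell+\log^2n)}$.
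\end{proof}

\section{Reduction to weak automatizability of cutting planes}\label{sec:cp}

The lines of $\CP^*$ are linear inequalities with integer coefficients written in unary. The axioms say that $0\le x\le1$ for each variable $x$, and a clause is read as saying that the sum of its literals is at least 1. One may add two lines, multiply a line by a positive integer, or make a \emph{cut}: from $\sum_i pc_ix_i\ge c$, with $p$ a positive integer, derive $\sum_ic_ix_i\ge\lceil c/p\rceil$. A refutation ends in $0\ge c$ with $c>0$. An equation abbreviates two inequalities. The \emph{Chv\'atal closure} of a system is the set of real points that satisfy all the inequalities obtainable from it with at most one cut.

In $\CP^{*2}$, a version of Pudl\'ak's quadratic cutting planes \cite{Pud03}, lines may have degree two. The rules above treat monomials as unknowns, and in addition a linear inequality may be multiplied by a variable.

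Given $K$ and $s$, let $\Psi$ be the following system in the $0,1$ variables $z_v$, $e_j$ and $q_j$:
\begin{align}
\sum_v\sigma_{jv}z_v+e_j-2q_j&=1-\nu_j\qquad(j\in[m]),\label{eq:par}\\
\sum_je_j&\le s.\label{eq:card}
\end{align}
Equation \eqref{eq:par} says that the number of true literals in the $j$th clause, plus $e_j$, equals $1+2q_j$. For each $z$ it has exactly one $0,1$ solution, and in this solution $e_j=1$ if and only if $j\in E(z)$. So $\Psi$ has a $0,1$ solution whenever $\langle K,s,k\rangle\in\B$.

\begin{lemma}\label{lem:cut}
If $K$ has a $(ds+1,k,d)$-family with $d\le m$, then $\Psi$ has a polynomial-size tree-like $\CP^*$ refutation with at most one cut on each branch.
\end{lemma}

\begin{proof}
Let $S$ be an inconsistent even tuple. Then $\sum_{j\in S}\sigma_{jv}$ is even for every $v$, and $\sum_{j\in S}(1-\nu_j)$ is odd. Summing \eqref{eq:par} over $j\in S$ therefore gives
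\begin{equation}\label{eq:odd}
X+2Y=1,
\end{equation}
where $X=\sum_{j\in S}e_j$ and $Y$ is an affine form with integer coefficients. Add $X\ge0$ to $X+2Y\ge1$ and make a cut, obtaining $X+Y\ge1$. Double this and add $-X-2Y\ge-1$. The result is $X\ge1$.

Sum these inequalities over the family. Each $e_j$ gets a coefficient of at most $d$, so adding multiples of the axioms $e_j\ge0$ gives $d\sum_je_j\ge ds+1$. Adding $d$ times \eqref{eq:card} gives $0\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cp}]
By Proposition \ref{prop:alg} it is enough to separate $\A$ from $\B$ in polynomial time. Every member of $\A$ has a $(ds+1,k,d)$-family for some $d\le m$.

\medskip\noindent\textbf{Hypothesis (b).} For members of $\B$ the system $\Psi$ has a $0,1$ solution. For members of $\A$ its Chv\'atal closure is empty, by Lemma \ref{lem:cut}.

\medskip\noindent\textbf{Hypothesis (a).} We replace $\Psi$ by a CNF. Write each equation \eqref{eq:par} as clauses in its five variables. Replace \eqref{eq:card} by the following clauses, in new variables $p_{j\rho}$ for $j\in[m]$ and $\rho\in[s]$:
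\[
\neg e_j\lor\bigvee_{\rho\in[s]}p_{j\rho},\qquad\quad \neg p_{j\rho}\lor\neg p_{j'\rho}\quad(j\ne j').
\]
This CNF is satisfiable for members of $\B$. By Lemma \ref{lem:cut}, it remains to derive $\Psi$ from it by polynomial-size tree-like proofs.

Cutting planes derives every integer inequality that holds at all $0,1$ solutions of its premises \cite{Chv73}. Up to renaming there are only finitely many equations \eqref{eq:par}, so each has a tree-like derivation of constant size.

Next we derive $\sum_{j\in J}p_{j\rho}\le1$ by recursion on $J\subseteq[m]$. For $|J|\le2$ it is an axiom or a clause. Otherwise split $J$ into three parts that are as equal as possible, and derive the inequality for each union of two parts. The three inequalities add up to $2\sum_{j\in J}p_{j\rho}\le3$, and one cut finishes the step. Each union has size at most $4|J|/5$, so the tree has size $3^{O(\log m)}=m^{O(1)}$. Summing over $\rho$, and adding the clauses $e_j\le\sum_\rho p_{j\rho}$, gives \eqref{eq:card}.

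\medskip\noindent\textbf{Hypothesis (c).} For each $d\le m$ put $t=ds+1$. Let $\Theta_d$ be the following system in new $0,1$ variables. The variable $f_{ij}$, for $i\in[t]$ and $j\in[m]$, stands for $j\in S_i$. Each $c_{iv}$, for $0\le v\le n$, abbreviates a sum of $2m$ further variables minus $m$.
\[
\sum_j\sigma_{jv}f_{ij}=2c_{iv}\ \ (v\in[n]),\qquad \sum_j(1-\nu_j)f_{ij}=2c_{i0}+1,\qquad \sum_if_{ij}\le d .
\]
The systems $\Theta_d$ and $\Psi$ share no variables, and $\Theta_d$ is satisfiable if $K$ has a $(t,k,d)$-family.

We refute $\Theta_d\land\Psi$. Fix $i$. Multiply \eqref{eq:par} by $f_{ij}$ and sum over $j$. Subtract $z_v$ times the first equation of $\Theta_d$ for each $v$, and add the second equation. This gives \eqref{eq:odd} with
\[
X=\sum_jf_{ij}e_j,\qquad Y=\sum_{v\in[n]}c_{iv}z_v-\sum_jf_{ij}q_j-c_{i0}.
\]
We have $X\ge0$, by multiplying each axiom $e_j\ge0$ by $f_{ij}$. As in Lemma \ref{lem:cut} we derive $X\ge1$. Sum over $i$, and add $e_j\big(d-\sum_if_{ij}\big)\ge0$ for each $j$. This gives $d\sum_je_j\ge ds+1$, which contradicts \eqref{eq:card}.

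The refutation is tree-like and can be written down in polynomial time from $K$, $s$ and $d$. Run the interpolation algorithm on it for every $d\le m$, and accept if some run declares $\Psi$ unsatisfiable. This never happens for a member of $\B$. For a member of $\A$ it happens at any $d$ for which $\Theta_d$ is satisfiable.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AN06} N.~Alon and A.~Naor. Approximating the cut-norm via Grothendieck's inequality. \emph{SIAM J. Comput.} 35, 2006.
\bibitem{AB04} A.~Atserias and M.~L.~Bonet. On the automatizability of resolution and related propositional proof systems. \emph{Inform. and Comput.} 189, 2004.
\bibitem{ABE02} A.~Atserias, M.~L.~Bonet and J.~L.~Esteban. Lower bounds for the weak pigeonhole principle and random formulas beyond resolution. \emph{Inform. and Comput.} 176, 2002.
\bibitem{AM20} A.~Atserias and M.~M\"uller. Automating resolution is NP-hard. \emph{J. ACM} 67, 2020.
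\bibitem{BKNPW26} A.~S.~Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti and R.~Wang. The hypergraph Moore bound. arXiv:2607.14068, 2026.
\bibitem{BPT14} A.~Beckmann, P.~Pudl\'ak and N.~Thapen. Parity games and propositional proofs. \emph{ACM Trans. Comput. Log.} 15, 2014.
\bibitem{Chv73} V.~Chv\'atal. Edmonds polytopes and a hierarchy of combinatorial problems. \emph{Discrete Math.} 4, 1973.
\bibitem{DP26} A.~Del Pia. 0/1 integer programming over polytopes of Chv\'atal rank one is as hard as lattice problems. arXiv:2610.10911, 2026.
\bibitem{Fei02} U.~Feige. Relations between average case complexity and approximation complexity. \emph{STOC}, 2002.
\bibitem{FKO06} U.~Feige, J.~H.~Kim and E.~Ofek. Witnesses for non-satisfiability of dense random 3CNF formulas. \emph{FOCS}, 2006.
\bibitem{FO07} U.~Feige and E.~Ofek. Easily refutable subformulas of large random 3CNF formulas. \emph{Theory Comput.} 3, 2007.
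\bibitem{GKMP20} M.~G\"o\"os, S.~Koroth, I.~Mertz and T.~Pitassi. Automating cutting planes is NP-hard. \emph{STOC}, 2020.
\bibitem{GKM22} V.~Guruswami, P.~K.~Kothari and P.~Manohar. Algorithms and certificates for Boolean CSP refutation: smoothed is no harder than random. \emph{STOC}, 2022.
\bibitem{KMOW17} P.~K.~Kothari, R.~Mori, R.~O'Donnell and D.~Witmer. Sum of squares lower bounds for refuting any CSP. \emph{STOC}, 2017.
\bibitem{MPW02} A.~Maciel, T.~Pitassi and A.~R.~Woods. A new proof of the weak pigeonhole principle. \emph{J. Comput. System Sci.} 64, 2002.
\bibitem{PWW88} J.~B.~Paris, A.~J.~Wilkie and A.~R.~Woods. Provability of the pigeonhole principle and the existence of infinitely many primes. \emph{J. Symbolic Logic} 53, 1988.
\bibitem{Pud03} P.~Pudl\'ak. On reducibility and symmetry of disjoint NP pairs. \emph{Theoret. Comput. Sci.} 295, 2003.
\bibitem{RRS17} P.~Raghavendra, S.~Rao and T.~Schramm. Strongly refuting random CSPs below the spectral threshold. \emph{STOC}, 2017.
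\bibitem{RT08} R.~Raz and I.~Tzameret. Resolution over linear equations and multilinear proofs. \emph{Ann. Pure Appl. Logic} 155, 2008.
\bibitem{Raz94} A.~A.~Razborov. On provably disjoint NP-pairs. BRICS report RS-94-36, 1994.
\bibitem{SH26} A.~Schmidhuber and M.~B.~Hastings. The Kikuchi hierarchy is sharp for $k$XOR. arXiv:2607.29672, 2026.
\bibitem{IP26} Separating $\mathsf{PH}^{\mathrm{cc}}$ from $\mathsf{PSPACE}^{\mathrm{cc}}$ via Walsh--Hadamard rigidity. Preprint, arXiv:2612.21418, 2026.
\bibitem{Tza14} I.~Tzameret. Sparser random 3-SAT refutation algorithms and the interpolation problem. \emph{ICALP}, 2014. arXiv:1305.0948.
\end{thebibliography}

\end{document}
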